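\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\db}{\bar\partial}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}
\begin{document}
\title{Spatial discretization of essentially commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
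\maketitle

\begin{abstract}
The finite sections of an operator may be unstable, and their spectra may approach the wrong set. We show that a change of basis always repairs this. Every bounded operator $T$ on a separable Hilbert space has an orthonormal basis in which the finite sections of $T-\lambda I$ are stable for all $\lambda$ outside the spectrum, and in which the spectra and pseudospectra of the sections converge to those of $T$. Our main result concerns arbitrary separable algebras of operators which commute modulo compact operators, without any normality assumption. For such an algebra, three properties are equivalent: one sequence of projections gives stable sections for all invertible matrices over the algebra; the algebra is block triangular modulo compact operators; the Fredholm index vanishes for all families over the algebra. They always hold if the operators commute.
\end{abstract}

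\section{Introduction} \label{s1}

A normal operator is diagonal up to a compact perturbation, and its finite sections in a diagonalizing basis reproduce its spectrum. N.~Brown \cite{NBr} showed that much of this survives for quasidiagonal operators: suitable finite sections are stable whenever the operator is invertible, and their pseudospectra converge to those of the operator. See also Hansen \cite{Han}.

Operators without such a finiteness property can still be cut down to finite sections. Roch \cite{Roc} analysed this {\em spatial discretization} for the Cuntz algebra $\cO_N$, in one representation and its standard basis. Along the dimensions $N^n$, the stability of the sections of an operator $A$ and the limits of their pseudospectra are governed by a block Toeplitz operator built from $A$, rather than by $A$ itself. Extra operators of this kind are typical of the subject \cite{HRS}, and a bad choice of projections can create spurious eigenvalues throughout the essential numerical range \cite{Pok,BMT}. We ask when a good choice exists.

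Let $H$ be a separable infinite-dimensional complex Hilbert space. Write $L(H)$ for the bounded operators, $K(H)$ for the compact operators, and $Q(H):=L(H)/K(H)$. A {\em filtration} is an increasing sequence $(P_n)$ of orthogonal projections of finite rank which converges strongly to $I$. The finite sections $A_n:=P_nAP_n$ of $A\in L(H)$ act on $\im P_n$. They are {\em stable} if, from some $n$ on, they have uniformly bounded inverses. We call a filtration {\em multiplicative} for an algebra $\cA\subseteq L(H)$ if all quasicommutators tend to zero,
\[
\|P_nAP_nBP_n-P_nABP_n\|\to0 \qquad (A,B\in\cA).
\]
For a $C^*$-algebra, this means that the $P_n$ asymptotically commute with $\cA$, which one non-unitary isometry in $\cA$ suffices to prevent. Inverses and spectra do not involve adjoints, however, so we work with algebras which need not be symmetric.

Our goal is to decide which separable {\em essentially commutative} algebras, i.e., algebras whose commutators are compact, have a multiplicative filtration. The answer, Theorem \ref{main}, is that the Fredholm index of families is the only obstruction. If it vanishes, the whole algebra is block triangular over $\sZ$ modulo $K(H)$, with finite-dimensional blocks. If it does not, every filtration gives unstable sections for some invertible matrix over $\cA+K(H)$. For commuting operators the obstruction always vanishes (Theorem \ref{comm}). For a single operator $A$ we obtain an orthonormal basis whose $n\times n$ sections satisfy
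\begin{equation} \label{calc}
\|f(A_n)-P_nf(A)P_n\|\to0
\end{equation}
for every function $f$ holomorphic near the spectrum $\sigma(A)$, and whose spectra and pseudospectra converge to those of $A$ (Theorem \ref{single}). These are existence results, and we make no claim about computing the basis.

For essentially commutative $C^*$-algebras, the index criterion amounts to the known description of quasidiagonal extensions due to Salinas \cite{Sal1} and L.~Brown \cite{LBr}. That description rests on the theory of Brown, Douglas and Fillmore \cite{BDF}, which we use as well. Joint quasitriangularity in the $C^*$-setting was studied in \cite{Sal2}. For one non-normal operator, the closest results are the characterization of quasitriangularity by Apostol, Foia\c{s} and Voiculescu \cite{AFV} and Herrero's triangular forms modulo compact operators \cite{Her1,Her2}, which include nests of order type $\sZ$. A triangular form of the operator alone does not give stability, as the bilateral shift shows; its resolvents have to be triangularized with it. It is also classical that a single invertible operator has stable sections in some basis \cite{GoF}. For one operator and its resolvents, \cite{AFV} could replace our Sections \ref{s3} and \ref{s4}. But that theorem is tied to the complex plane, and our main work is to find a substitute in several variables.

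The substitute uses three older ideas: Rota's model \cite{Rot}, extended to tuples in \cite{CuH}; Putinar's use of $\db$ to embed operators into operators with a smooth functional calculus \cite{Put}; and Taylor's Koszul--Dolbeault complex \cite{Tay1,EsP}. We show that Bergman tuples can be cancelled in questions of quasitriangularity. A Koszul resolution by Bergman spaces then reduces any essentially commuting tuple to an essentially normal one.

Section \ref{s2} relates triangularity, stability and the index. Section \ref{s3} contains the cancellation argument and Section \ref{s4} the reduction. The main theorem and its consequences are proved in Section \ref{s5}. In Section \ref{s6} we return to the Cuntz algebras, which show that commutativity modulo $K(H)$ cannot be dropped.

\section{Preliminaries from numerical analysis} \label{s2}

\subsection{Multiplicative filtrations}

Let $H=\bigoplus_{k\in\sZ}H_k$ be an orthogonal decomposition into finite-dimensional subspaces, some of which may be zero. An operator is {\em triangular} if it maps each $H_l$ into $\bigoplus_{k\le l}H_k$. It is {\em essentially triangular} if it is the sum of a triangular and a compact operator. The first assertion of the next lemma is a special case of a result in \cite{FAM}.

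\begin{lemma} \label{tri}
The essentially triangular operators form a closed algebra. Every filtration whose ranges have the form $H_a\oplus H_{a+1}\oplus\dots\oplus H_b$ is multiplicative for this algebra.
\end{lemma}
\pf Let $(P_n)$ be such a filtration and let $R,R'$ be triangular. The operators $R(I-P_n)$ are triangular, lie in the coset $R+K(H)$, and their norms tend to the norm of this coset. Hence the image of the triangular operators in $Q(H)$ is complete, which gives the first assertion. The second follows from $P_nR(I-P_n)R'P_n=0$, since $K(I-P_n)$ and $(I-P_n)K$ tend to zero in norm for compact $K$. \qed

We let $P_n$ act on $H^k$ componentwise. We set $\|A^{-1}\|:=\infty$ if $A$ is not invertible, and for $\varepsilon>0$ we define the pseudospectrum
\[
\sigma^{(\varepsilon)}(A):=\{\lambda\in\sC:\|(A-\lambda)^{-1}\|\ge1/\varepsilon\}.
\]
Convergence of sets refers to the Hausdorff metric.

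\begin{prop} \label{conv}
Let $(P_n)$ be multiplicative for a unital algebra $\cA\subseteq L(H)$. \\[1mm]
$(a)$ Every invertible element of $M_k(\cA)$ has stable finite sections. \\[1mm]
$(b)$ Let $\cA$ contain $A$ and all its resolvents. Then every neighborhood of $\sigma(A)$ contains $\sigma(A_n)$ for large $n$, and $(\ref{calc})$ holds. Moreover,
\[
\|(A_n-\lambda)^{-1}\|\to\|(A-\lambda)^{-1}\| \quad\mbox{and}\quad
\sigma^{(\varepsilon)}(A_n)\to\sigma^{(\varepsilon)}(A)
\]
for all $\lambda\in\sC$ and $\varepsilon>0$.
\end{prop}
\pf If $A$ is invertible in $M_k(\cA)$, then $\|A_nP_nA^{-1}P_n-P_n\|\to0$. Thus $A_n$ is invertible for large $n$ and $\|A_n^{-1}-P_nA^{-1}P_n\|\to0$. This proves $(a)$.

In $(b)$, apply this to $A-\lambda$. By equicontinuity, the convergence is uniform on compact subsets of $\sC\setminus\sigma(A)$. Since $\|A_n\|\le\|A\|$, we get the assertion on $\sigma(A_n)$, and Cauchy's formula gives (\ref{calc}). The convergence of the resolvent norms for $\lambda\notin\sigma(A)$ follows too. For any $\lambda$, if a subsequence of $\|(A_n-\lambda)^{-1}\|$ is bounded, then $A-\lambda$ and its adjoint are bounded below. So these norms tend to $\infty$ for $\lambda\in\sigma(A)$.

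The functions $s_n(\lambda):=1/\|(A_n-\lambda)^{-1}\|$ have Lipschitz constant 1. They therefore converge locally uniformly to the corresponding function $s$ for $A$. The sets $\{s_n\le\varepsilon\}$ are uniformly bounded, so they converge to $\{s\le\varepsilon\}$ provided this set is the closure of $\{s<\varepsilon\}$. That is the case, because the resolvent norm of a bounded Hilbert space operator has no local maximum \cite{Bot}. \qed

\subsection{The index of an algebra}

Homomorphisms between unital Banach algebras are assumed to be unital and continuous. Let $\tau:\cC\to Q(H)$ be a homomorphism and $Y$ a finite polyhedron. Each continuous $g:Y\to GL_k(\cC)$ lifts via $\tau$ to a family of Fredholm operators, whose index bundle lies in $K^0(Y)$. In terms of Banach algebra $K$-theory \cite{Bla}, this index is the composition
\[
K_1(C(Y,\cC))\to K_1(C(Y,Q(H)))\to K_0(C(Y,K(H)))=K^0(Y).
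\]
We say that $\tau$ has {\em vanishing index} if this map is zero for every $Y$. The index is additive under direct sums, and it vanishes if $\tau$ lifts to a homomorphism into $L(H)$. A closed algebra $\cA\subseteq L(H)$ containing $I$ and $K(H)$ has vanishing index if the inclusion of $\cA/K(H)$ into $Q(H)$ has.

\begin{prop} \label{nec}
Let $\cA\subseteq L(H)$ be a closed algebra containing $I$ and $K(H)$. Suppose that some filtration gives stable sections for all invertible elements of $M_k(\cA)$ and all $k$. Then $\cA$ has vanishing index.
\end{prop}
\pf By the exact sequence of $K$-theory, we have to show that the map $K_0(C(Y,K(H)))\to K_0(C(Y,\cA))$ is injective. By Bott periodicity, it is a direct summand of the map
\[
K_1(C(Y',K(H)))\to K_1(C(Y',\cA)), \qquad Y':=Y\times\sT.
\]
An element in the kernel of the latter map is represented by a continuous function $u_0:Y'\to GL_k(\cA)$ such that $u_0-I$ has compact values and there is a homotopy $u_t:Y'\to GL_k(\cA)$ with $u_1=I$.

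The operators $u_t(y)$ form a compact set. By stability and a Neumann series argument, their sections are all invertible once $n$ is large enough. Then $P_nu_tP_n+I-P_n$ is a homotopy of invertible compact perturbations of $I$ which ends at $I$. Its starting point converges uniformly to $u_0$ as $n\to\infty$. So the class of $u_0$ is zero. \qed

\section{Quasitriangular tuples} \label{s3}

\subsection{The modulus of quasitriangularity}

A {\em tuple} $T=(T_1,\dots,T_d)$ consists of bounded operators on a separable Hilbert space, which here may be finite-dimensional or zero. The $T_i$ need not commute. Operations on tuples are entrywise, and tuples and points of $\sC^d$ carry the maximum norm. For a finite-dimensional subspace $M$ with orthogonal projection $P_M$, put
\[
\delta(T,M):=\|(I-P_M)TP_M\|, \qquad q(T):=\sup_L\,\inf_{M\supseteq L}\delta(T,M),
\]
where $L$ and $M$ run through the finite-dimensional subspaces. Thus $q(T)=0$ if and only if $\|(I-P_n)TP_n\|\to0$ for some filtration, i.e., if $T$ is jointly quasitriangular. We note that
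\begin{equation} \label{liminf}
q(T)\le\liminf\delta(T,M_n) \quad\mbox{if } P_{M_n}\to I \mbox{ strongly}.
\end{equation}
Indeed, the operators $V_n:=I-(I-P_{M_n})P_L$ tend to $I$ in norm, and $L\subseteq V_n^{-1}M_n$ for large $n$.

We shall often meet tuples of the form
\begin{equation} \label{ext}
T=\begin{pmatrix}T'&*\\0&T''\end{pmatrix} \quad\mbox{on } H'\oplus H''.
\end{equation}
For single operators, the modulus $q$ and properties like the following go back to \cite{Apo,DoP}.

\begin{lemma} \label{q}
$(a)$ $|q(S)-q(T)|\le\|S-T\|$, and $q(S)=q(T)$ if $S-T$ is compact. \\[1mm]
$(b)$ $q(VTV^{-1})\le\|V\|\,\|V^{-1}\|\,q(T)$ for invertible $V$. \\[1mm]
$(c)$ In $(\ref{ext})$, $q(T)\le\max\{q(T'),q(T'')\}$. If $q(T)=0$, then $q(T'\oplus T'')=0$. \\[1mm]
$(d)$ If the $T_i$ commute and $\|(T-\lambda)^\beta\|\le Cr^{|\beta|}$ for some $\lambda\in\sC^d$ and all multi-indices $\beta$, then $q(T)\le r$.
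\end{lemma}
\pf The estimate in $(a)$ is clear. For compact $S-T$, enlarge $L$ so that $\|(I-P_L)(S-T)\|$ is small. Assertion $(b)$ follows from the inequality $\dist(VT_ix,VM)\le\|V\|\dist(T_ix,M)$.

For $(c)$, first choose $M''\subseteq H''$. Then choose $M'\subseteq H'$ containing the images of $M''$ under the upper right entries of $T$. This gives
\[
\delta(T,M'\oplus M'')=\max\{\delta(T',M'),\delta(T'',M'')\}.
\]
Conjugating $T$ by $sI\oplus I$ and letting $s\to0$, we get the second assertion from $(a)$ and $(b)$.

For $(d)$, we may assume $\lambda=0$. Take $s>r$ and a compact, positive, injective operator $R_0$. Then
\[
R:=\sum_\beta s^{-2|\beta|}\,T^\beta R_0(T^\beta)^*
\]
is compact, positive and injective, and $T_iRT_i^*\le s^2R$. The spectral projection $P$ of $R$ for $(\eta,\infty)$ has finite rank and tends strongly to $I$ as $\eta\downarrow0$. From $\eta P\le R$ we get
\[
\eta\,(I-P)T_iPT_i^*(I-P)\le s^2(I-P)R(I-P)\le s^2\eta I.
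\]
So $q(T)\le s$ by (\ref{liminf}). \qed

A {\em normal tuple} consists of commuting normal operators. It is a norm limit of normal tuples with finite spectrum, so its modulus is zero.

Let $\sigma_{le}(T)$ be the set of all $\lambda\in\sC^d$ such that every closed subspace of finite codimension contains unit vectors $x$ with $\max_i\|(T_i-\lambda_i)x\|$ arbitrarily small. This set is closed, is unchanged by compact perturbations, and contains all joint eigenvalues of infinite multiplicity.

\begin{lemma} \label{absorb}
Let $S$ be the restriction of a normal tuple $N$ to an invariant subspace. If each point of the spectrum of $N$ has distance at most $\varepsilon$ from $\sigma_{le}(T)$, then $q(T)\le q(T\oplus S)+\varepsilon$.
\end{lemma}
\pf Let $T$ act on $H$ and $N$ on $G$. Fix a finite-dimensional $L\subseteq H$ and $\eta>0$. There is a finite-dimensional $M\subseteq H\oplus G$ which contains $L$ and satisfies $\delta(T\oplus N,M)<q(T\oplus S)+\eta$. By the spectral theorem, there is a normal tuple $N'$ with finite spectrum contained in $\sigma_{le}(T)$ such that $\|N-N'\|<\varepsilon+\eta$.

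Choose finite-dimensional subspaces $H_1\subseteq H$ and $G_1\subseteq G$ such that $G_1$ reduces $N'$ and $H_1\oplus G_1$ contains $M$ and all $(T_i\oplus N_i')M$. Mapping an orthonormal eigenbasis of $G_1$ to successively chosen approximate eigenvectors of $T$, we obtain an isometry $V:G_1\to H\ominus H_1$ with $\|TV-VN'|_{G_1}\|<\eta$. The map $J(x,y):=x+Vy$ is isometric on $H_1\oplus G_1$ and fixes $L$. On $M$ it intertwines $T\oplus N'$ and $T$ up to $\eta$. Hence $JM\supseteq L$ and
\[
\delta(T,JM)\le\delta(T\oplus N',M)+\eta\le q(T\oplus S)+\varepsilon+3\eta.
\]
Since $L$ and $\eta$ were arbitrary, the assertion follows. \qed

\subsection{Negligible tuples}

Fix a non-empty bounded pseudoconvex open set $\Omega\subset\sC^d$. Let $D_\Omega$ be a diagonal tuple whose joint eigenvalues form a dense subset of $\Ob$ and have infinite multiplicity. We call a tuple $T$
\begin{itemize}
\item {\em $\Omega$-subnormal} if it is the restriction of a normal tuple with spectrum in $\Ob$ to an invariant subspace,
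\item {\em $\Omega$-quasitriangular} if $q(T\oplus D_\Omega)=0$,
\item {\em negligible} if, for every tuple $S$, the sum $T\oplus S$ is $\Omega$-quasitriangular precisely when $S$ is.
\end{itemize}
Taking $S$ on the zero space shows that negligible tuples are $\Omega$-quasitriangular. By Lemma \ref{q}, the last two properties are preserved by similarities and compact perturbations.

\begin{lemma} \label{negl}
$(a)$ In $(\ref{ext})$, if $T'$ and $T''$ are $\Omega$-quasitriangular, then so is $T$. If $T$ is $\Omega$-quasitriangular, then so is $T'\oplus T''$. \\[1mm]
$(b)$ If $S$ is $\Omega$-subnormal and $T\oplus S$ is $\Omega$-quasitriangular, then so is $T$. \\[1mm]
$(c)$ In $(\ref{ext})$, if $T$ and $T'$ are negligible, then so is $T''$.
\end{lemma}
\pf Assertion $(a)$ follows from Lemma \ref{q} $(c)$, since $D_\Omega\oplus D_\Omega$ is unitarily equivalent to $D_\Omega$. For $(b)$, apply Lemma \ref{absorb} to $T\oplus D_\Omega$ with $\varepsilon=0$.

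For $(c)$, let $S$ be $\Omega$-quasitriangular. Then so are, in turn, $T\oplus S$, $T'\oplus T''\oplus S$ and $T''\oplus S$. Conversely, let $T''\oplus S$ be $\Omega$-quasitriangular. Since $T'$ has this property, so has $T\oplus S$ by $(a)$, and hence so has $S$. \qed

We use H\"ormander's theorem \cite{Hor} in the following form. On a bounded pseudoconvex open set $U$, every square integrable $\db$-closed $(0,k)$-form $v$ with $k\ge1$ equals $\db u$ for some $u$ with $\|u\|_2\le C_U\|v\|_2$. Expansion in an orthonormal basis extends this to forms with values in any Hilbert space.

Let $B(U)$ denote the Bergman space of the square integrable holomorphic functions on $U$. Let $Z$ be the tuple of multiplications by the coordinates on $B(\Omega)$.

\begin{prop} \label{berg}
For every separable Hilbert space $G$, the tuple $Z\otimes I$ on $B(\Omega)\otimes G$ is negligible.
\end{prop}
\pf This tuple is $\Omega$-subnormal. By Lemma \ref{negl} $(a)$ and $(b)$, it suffices to show that it is $\Omega$-quasitriangular.

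Let $W$ be the Hilbert space of all $f\in L^2(\Omega,G)$ whose distributional derivative $\db f$ is square integrable, with the graph norm. Smooth functions on $\sC^d$ act on $W$ by multiplication, with norm bounded by a constant times their $C^1$-norm on $\Omega$. Let $T$ be the tuple of the coordinate multiplications on $W$. We claim that $q(T)=0$.

Given $r>0$, cover $\Ob$ by open polydiscs $U_1,\dots,U_m$ of radius $r$ with centers $\lambda^{(j)}$. Choose $\varphi_j,\psi_j\in C_c^\infty(U_j)$ with $\sum\varphi_j=1$ on $\Ob$ and $\psi_j\varphi_j=\varphi_j$. The closures $W_j$ of $\varphi_1W+\dots+\varphi_jW$ form a chain of $T$-invariant subspaces from $W_0=\{0\}$ to $W_m=W$, and $(1-\psi_j)W_j\subseteq W_{j-1}$. So $(T-\lambda^{(j)})^\beta$ acts on $W_j/W_{j-1}$ as multiplication by $(z-\lambda^{(j)})^\beta\psi_j$. Its norm there is at most $C(1+|\beta|)r^{|\beta|}\le C(2r)^{|\beta|}$, with $C$ independent of $\beta$. Lemma \ref{q} $(c)$ and $(d)$ give $q(T)\le2r$, which proves the claim.

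The operator $\db:W\to L^2(\Omega,G)^d$ intertwines the coordinate multiplications. Its kernel is $B(\Omega)\otimes G$, and its range is closed by H\"ormander's theorem. Thus $T$ has the form (\ref{ext}) with $T'=Z\otimes I$ and with $T''$ similar to an $\Omega$-subnormal tuple. Now apply Lemma \ref{negl} $(a)$ and $(b)$. \qed

\section{Reduction to essentially normal tuples} \label{s4}

\subsection{Regular neighborhoods}

We call a non-empty set $\Omega\subset\sC^d$ {\em regular} if $\Omega=\{\rho<\gamma\}$, where
\[
\rho(z)=\eta\sum_i|z_i|^2+\sum_j|p_j(z)|^2
\]
with $\eta>0$ and finitely many polynomials $p_j$, and where $\gamma$ is a regular value of $\rho$. Then $\Omega$ is bounded and strictly pseudoconvex with smooth boundary, and $\Ob=\{\rho\le\gamma\}$ is homeomorphic to a finite polyhedron. Being the preimage of a closed ball under a polynomial map, $\Ob$ is polynomially convex.

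If a non-empty polynomially convex compact set $K$ lies in an open set $U$, there is a regular $\Omega$ with $K\subset\Omega$ and $\Ob\subset U$. To see this, choose polynomials with $|p_j|<1$ on $K$ and $\{\max_j|p_j|\le1\}\subset U$. Replace them by high powers and take $\eta$ small, so that $\rho<1/2$ on $K$. Then pick $\gamma\in(1/2,1)$ by Sard's theorem.

For the rest of this section, $\cC$ is a commutative unital Banach algebra. For $c\in\cC^d$, the joint spectrum $\sigma(c)$ is the set of all points $\chi(c)\in\sC^d$, where $\chi$ is a character of $\cC$. We need the following known facts.
\begin{enumerate}
\item[(F1)] If $\Omega\supset\sigma(c)$ is open, there is a unital homomorphism $f\mapsto f(c)$ from the holomorphic functions on $\Omega$ to $\cC$ which sends $z_i$ to $c_i$ and is continuous for locally uniform convergence \cite[Chapter III]{Gam}.
\item[(F2)] (Arens--Calder\'on.) If $c\in\cC^m$ and $U\supset\sigma(c)$ is open, then $c$ extends to a tuple $\tilde c\in\cC^d$ such that the projection $\sC^d\to\sC^m$ maps the polynomially convex hull of $\sigma(\tilde c)$ into $U$ \cite[Chapter III]{Gam}.
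\item[(F3)] The Gelfand transform of a commutative unital Banach algebra induces an isomorphism on $K_1$; see \cite{Tay2}.
\item[(F4)] If $\Omega$ is bounded and strictly pseudoconvex with smooth boundary, then the commutators $Z_iZ_j^*-Z_j^*Z_i$ on $B(\Omega)$ are compact \cite{Ven}.
\item[(F5)] Let $X$ be a finite polyhedron. For every unital $^*$-homomorphism from $C(X)$ to $Q(H)$ there is an injective one such that their direct sum lifts to a unital $^*$-representation. An injective unital $^*$-homomorphism from $C(X)$ to $Q(H)$ has such a lift if and only if its index vanishes \cite{BDF,KKS}.
\end{enumerate}
Fact (F5) expresses that ${\rm Ext}(X)$ is a group and that the index of families identifies it with the odd $K$-homology of $X$, by Spanier--Whitehead duality.

\subsection{A resolution by Bergman spaces}

Let $c\in\cC^d$ and let $\Omega\supset\sigma(c)$ be regular. Fix an orthonormal basis $(b_j)_{j\ge0}$ of $B(\Omega)$. By (F1) and the mean value inequality, $\|f(c)\|^2\le C\int_K|f|^2$ for some compact $K\subset\Omega$. Since $\sum|b_j|^2$ is bounded on $K$,
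\begin{equation} \label{sum}
\sum_j\|b_j(c)\|^2<\infty.
\end{equation}
Let $G$ be any Hilbert space, $\pi:\cC\to L(G)$ a homomorphism, and $t:=\pi(c)$. Let $\Lambda=\bigoplus\Lambda^k$ be the exterior algebra on $e_1,\dots,e_d$, and identify $\Lambda^d$ with $\sC$. Put
\[
\hat E_k:=B(\Omega)\otimes G\otimes\Lambda^k \quad(0\le k\le d), \qquad \hat E_{d+1}:=G,
\]
and define $\hat\alpha_k:\hat E_k\to\hat E_{k+1}$ by
\[
\hat\alpha_k:=\sum_i(z_i-t_i)\,e_i\wedge{} \quad(k<d), \qquad \hat\alpha_d(f\otimes g):=\pi(f(c))g.
\]
The last map is bounded by (\ref{sum}). Resolutions of the following kind are familiar from \cite{Tay1,EsP}; we include a proof of the version we need.

\begin{lemma} \label{koszul}
The sequence $0\to\hat E_0\to\dots\to\hat E_d\to\hat E_{d+1}\to0$ is exact.
\end{lemma}
\pf Write $\alpha:=\sum(z_i-t_i)e_i\wedge{}$. We show that the Koszul complex $(B(U)\otimes G\otimes\Lambda,\alpha)$ has the following property for $U=\Omega$:
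\begin{quote}
$(*)$ its cohomology vanishes in degrees below $d$, and every class of degree $d$ contains a constant function.
\end{quote}
This suffices, because $\hat\alpha_d\hat\alpha_{d-1}=0$ and $\hat\alpha_d(1\otimes g)=g$.

First let $U=\Delta$ be a polydisc about $0$ which contains $\Ob$ and whose radius exceeds $\|t\|$. Then $z_1-t_1$ is boundedly invertible for $z_1$ near the boundary circle. So multiplication by $z_1-t_1$ is injective on $B(\Delta)\otimes G$. Division of power series shows that its range is the kernel of the substitution $z_1\mapsto t_1$; the quotient is square integrable by the same invertibility. The cokernel is therefore the analogous space in the variables $z_2,\dots,z_d$. By induction, the $z_i-t_i$ form a regular sequence with final quotient $G$, which gives $(*)$ for $\Delta$.

For $U=\Omega$ or $U=\Delta$, let $\cD(U)$ be the space of all square integrable $G$-valued forms $u$ in $e_1,\dots,e_d,d\bar z_1,\dots,d\bar z_d$ for which $\db u$ is square integrable. Give it the differential $\nabla:=\alpha+\db$. By H\"ormander's theorem, the $\db$-cohomology of this double complex is $B(U)\otimes G\otimes\Lambda$. So the inclusion of the Koszul complex into $\cD(U)$ is an isomorphism in cohomology. It remains to prove the same for the restriction $\cD(\Delta)\to\cD(\Omega)$.

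Near each point outside $\sigma(c)$, the equation $\sum y_i(z)(z_i-c_i)=1$ has a smooth $\cC$-valued solution. A partition of unity gives one on all of $\sC^d\setminus\sigma(c)$. Let $\iota_i$ be the contraction with $e_i$ and $s:=\sum\pi(y_i)\iota_i$. Outside $\sigma(c)$ we have
\[
\nabla s+s\nabla=I+\theta, \qquad \theta:=\sum_i\db\pi(y_i)\wedge\iota_i.
\]
The operator $\theta$ is nilpotent and commutes with $\nabla$. Hence $h:=s(I+\theta)^{-1}$ satisfies $\nabla h+h\nabla=I$ there. Choose $\varphi\in C_c^\infty(\Omega)$ equal to 1 near $\sigma(c)$. Then $h':=(1-\varphi)h$ is multiplication by an operator function which is smooth on $\sC^d$, and
\[
\ell:=I-\nabla h'-h'\nabla=\varphi+\db\varphi\wedge h
\]
is a chain map homotopic to the identity, both on $\cD(\Omega)$ and on $\cD(\Delta)$. Its coefficients have compact support in $\Omega$. So $\ell$, followed by extension by zero, is a homotopy inverse of the restriction. \qed

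\subsection{Lifting the resolution}

\begin{prop} \label{reduce}
Let $\tau:\cC\to Q(H)$ be a homomorphism, $c\in\cC^d$, and $T$ a tuple on $H$ which lifts $\tau(c)$. Let $\Omega\supset\sigma(c)$ be regular. Then there are an injective unital $^*$-homomorphism $\tau':C(\Ob)\to Q(H)$ and a tuple $S$ which lifts $\tau'(z)$ such that $T\oplus S$ is $\Omega$-quasitriangular.
\end{prop}
\pf Let $\cT$ be the $C^*$-algebra generated by $I$, the $Z_i$ and the compact operators on $B(\Omega)$. By (F4), it is commutative modulo the compact operators, hence nuclear. The joint spectrum of $Z$ modulo the compact operators lies in $\Ob$, since $\|p(Z)\|\le\sup_\Omega|p|$ for all polynomials $p$. Put
\[
\cB:=\cT\otimes L(H), \qquad \cJ:=\cT\otimes K(H),
\]
so that $\cB/\cJ=\cT\otimes Q(H)$. A faithful unital representation of $Q(H)$ on a Hilbert space $G$ gives a faithful representation of $\cB/\cJ$ on $B(\Omega)\otimes G$. We denote the image of $x\in\cB$ by $\hat x$. Lemma \ref{koszul} will be applied to the composition $\pi$ of $\tau$ with the representation on $G$.

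All spaces below are ranges of projections in matrix algebras over $\cB$. An operator between two of them is said to lie in $\cB$ or $\cJ$ if its matrix entries do. Let
\[
E_k:=B(\Omega)\otimes H\otimes\Lambda^k\quad(0\le k\le d), \qquad E_{d+1}:=b_0\otimes H\cong H.
\]
We equip $E_{d+1}$ with the tuple $T$, and every space of the form $B(\Omega)\otimes L$, in particular $E_0,\dots,E_d$, with the tuple $Z\otimes I$. By (\ref{sum}), the elements $\tau(b_j(c))$ have lifts $R_j\in L(H)$ with $\sum\|R_j\|^2<\infty$. Define $\alpha_k:E_k\to E_{k+1}$ by
\[
\alpha_k:=\sum_i(Z_i\otimes I-I\otimes T_i)\,e_i\wedge{} \quad(k<d), \qquad
\alpha_d\Big(\sum_jb_j\otimes x_j\Big):=\sum_jR_jx_j.
\]
These operators lie in $\cB$, and their images are the maps $\hat\alpha_k$ of Lemma \ref{koszul}.

Call an operator an {\em essential intertwiner} if it intertwines the given tuples modulo compact operators. Every operator in $\cJ$ is one. Between spaces of the form $B(\Omega)\otimes L$ this follows from (F4), and an operator in $\cJ$ which starts or ends in $E_{d+1}$ is compact. Each $\alpha_k$ is also an essential intertwiner. For $k<d$ this is evident. For $k=d$, the operator $\alpha_d(Z_i\otimes I)-T_i\alpha_d$ lies in $\cJ$ and ends in $E_{d+1}$.

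For $k=0,\dots,d+1$ we now construct a finite-dimensional space $L_k$ and an orthogonal projection $\Pi_k$ in $\cB$ on
\[
F_k:=E_k\oplus(B(\Omega)\otimes L_k)
\]
such that $\hat\Pi_k$ is the projection of $\hat E_k$ onto $(\im\hat\alpha_{k-1})^\perp$. Here $\hat\alpha_{-1}:=0$, and the second summand of $F_k$ disappears modulo $\cJ$. Write $T^{(k)}$ for the tuple on $F_k$ and $C^{(k)}$ for its compression to $\im\Pi_k$. We start with $L_0=\{0\}$ and $\Pi_0=I$.

Let $k\le d$, and extend $\alpha_k$ by zero to $F_k$. By Lemma \ref{koszul}, $\hat\alpha_k$ has closed range and kernel $\ker\hat\Pi_k$. Hence $\alpha_k(I-\Pi_k)$ lies in $\cJ$, and for some $\gamma>0$ the negative part $J\ge0$ of $\Pi_k\alpha_k^*\alpha_k\Pi_k-2\gamma\Pi_k$ lies in $\cJ$ as well. The space $F_k$ is the tensor product of $B(\Omega)$ with a Hilbert space. Choose a finite-dimensional subspace $L_{k+1}$ of the second factor such that the projection $p$ onto $B(\Omega)\otimes L_{k+1}$ satisfies $\|J-pJp\|\le\gamma$. Then $p$ lies in $\cJ$, and
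\[
\|\alpha_kx\|^2+\|J\|\,\|px\|^2\ge\gamma\|x\|^2 \qquad(x\in\im\Pi_k).
\]
Thus the operator
\[
V:F_k\to F_{k+1}, \qquad x\mapsto(\alpha_k\Pi_kx,\;p\Pi_kx)
\]
is bounded below on $\im\Pi_k$. Its range projection $V(V^*V+I-\Pi_k)^{-1}V^*$ lies in $\cB$, and its image modulo $\cJ$ is the range projection of $\hat\alpha_k$. We let $\Pi_{k+1}$ be the complementary projection. This completes the construction.

The operator $V$ differs from $(\alpha_k,0)$ by an operator in $\cJ$, so it is an essential intertwiner. Since $V=V\Pi_k$, its restriction $V_0:\im\Pi_k\to\im V$ satisfies $T^{(k+1)}V_0=V_0C^{(k)}$ modulo compact operators. With respect to $F_{k+1}=\im V\oplus\im\Pi_{k+1}$, we therefore have
\begin{equation} \label{step}
T^{(k+1)}=\begin{pmatrix}V_0C^{(k)}V_0^{-1}&*\\0&C^{(k+1)}\end{pmatrix}+\mbox{compact}.
\end{equation}
By Proposition \ref{berg}, the tuples $T^{(0)}=C^{(0)},T^{(1)},\dots,T^{(d)}$ are negligible. By Lemma \ref{negl} $(c)$ and induction, so is $C^{(d)}$.

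Consider the last step, $k=d$. Since $\hat\alpha_d$ is onto, $\Pi_{d+1}$ lies in $\cJ$. It therefore commutes with $T^{(d+1)}=T\oplus(Z\otimes I_{L_{d+1}})$ modulo compact operators, so the corner $*$ in (\ref{step}) is compact. Cancelling the negligible tuples $Z\otimes I_{L_{d+1}}$ and $C^{(d)}$, we find for every tuple $S$:
\[
T\oplus S \mbox{ is $\Omega$-quasitriangular if and only if } C^{(d+1)}\oplus S \mbox{ is}.
\]
Modulo compact operators, $\Pi_{d+1}$ lies under the projection onto $B(\Omega)\otimes L_{d+1}$. So, in the Calkin algebra, $C^{(d+1)}$ is a direct summand of $Z\otimes I_{L_{d+1}}$, and hence a normal tuple with spectrum in $\Ob$. By (F5), there are $\tau'$ and $S$ as in the statement such that $C^{(d+1)}\oplus S$ is a compact perturbation of a normal tuple. (If $\Pi_{d+1}$ has finite rank, take $S=D_\Omega$.) This sum is $\Omega$-quasitriangular. \qed

\subsection{A criterion for joint quasitriangularity}

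\begin{theo} \label{qt}
Let $\cC$ be a commutative unital Banach algebra and $\tau:\cC\to Q(H)$ a homomorphism with vanishing index. Let $c\in\cC^m$, and let $T$ lift $\tau(c)$. If $\sigma(c)\subseteq\sigma_{le}(T)$, then $q(T)=0$.
\end{theo}
\pf Let $\varepsilon>0$. By (F2), there are an extension $\tilde c\in\cC^d$ of $c$ and a regular $\Omega\supset\sigma(\tilde c)$ such that $\Ob$ projects into the $\varepsilon$-neighborhood of $\sigma(c)$. Extend $T$ to a lift $\tilde T$ of $\tau(\tilde c)$. Proposition \ref{reduce} provides $\tau'$ and $S$ with
\begin{equation} \label{three}
q(\tilde T\oplus S\oplus D_\Omega)=0.
\end{equation}
Let $\cE$ be the closed algebra generated by this tuple, the identity and the compact operators. There is a filtration with $\|(I-P_n)AP_n\|\to0$ for the generators, hence for all $A\in\cE$. This filtration is multiplicative, so $\cE$ has vanishing index by Propositions \ref{conv} and \ref{nec}.

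Let $\cP$ be the closure of the polynomials in $C(\Ob)$. Consider the three homomorphisms on $\cP$ which send $f$ to $\tau(f(\tilde c))$, to $\tau'(f)$ and to the coset of $f(D_\Omega)$. Their direct sum takes values in $\cE$ modulo the compact operators, so it has vanishing index. The first has vanishing index by assumption, and the third because it lifts. Hence $\tau'|_\cP$ has vanishing index.

Since $\Ob$ is polynomially convex, the character space of $C(Y,\cP)$ is $Y\times\Ob$. By (F3), $\tau'$ has vanishing index on all of $C(\Ob)$. By (F5), $S$ is a compact perturbation of a normal tuple with spectrum in $\Ob$.

Now discard the last $d-m$ entries in (\ref{three}). We get $q(T\oplus N)=0$ for a normal tuple $N$ whose spectrum lies within $\varepsilon$ of $\sigma(c)\subseteq\sigma_{le}(T)$. Lemma \ref{absorb} gives $q(T)\le\varepsilon$. \qed

\section{Discretization of essentially commutative algebras} \label{s5}

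\subsection{The main theorem}

\begin{theo} \label{main}
Let $\cA$ be a separable closed subalgebra of $L(H)$ which contains $I$ and $K(H)$ and for which $\cA/K(H)$ is commutative. The following are equivalent. \\[1mm]
$(a)$ There is a filtration for which every invertible element of $M_k(\cA)$, $k\ge1$, has stable finite sections. \\[1mm]
$(b)$ There is a multiplicative filtration for $\cA$. \\[1mm]
$(c)$ There is an orthogonal decomposition $H=\bigoplus_{k\in\sZ}H_k$ into finite-dimensional subspaces for which every operator in $\cA$ is essentially triangular. \\[1mm]
$(d)$ The algebra $\cA$ has vanishing index.
\end{theo}

The spectral hypothesis of Theorem \ref{qt} may fail for tuples in $\cA$. We get around this by splitting $H$ into two parts, so that the hypothesis holds on one part for the operators and on the other for their adjoints. For a character $\chi$ of $\cA/K(H)$, we write $\chi(A)$ for $\chi(A+K(H))$.

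\begin{prop} \label{split}
Let $\cA$ be as in Theorem \ref{main}, with vanishing index. There is a decomposition $H=H_-\oplus H_+$ into infinite-dimensional subspaces such that
\[
A=\begin{pmatrix}A_-&*\\ \mbox{\rm compact}&A_+\end{pmatrix} \qquad(A\in\cA).
\]
Moreover, every tuple $A$ over $\cA$ satisfies $q(A_+)=q(A_-^*)=0$, and $\chi(A)\in\sigma_{le}(A_+)$ for all characters $\chi$ of $\cA/K(H)$.
\end{prop}
\pf Put $\cC:=\cA/K(H)$. A character $\chi$ of $\cC$ is unital and contractive, so it extends to a state of the $C^*$-algebra $C^*(\cC)\subseteq Q(H)$. Let $\pi_\chi$ be the GNS representation of this state, with cyclic unit vector $\xi_\chi$. Let $M_\chi$ be the closure of $\pi_\chi(\ker\chi)\xi_\chi$. Then $M_\chi\perp\xi_\chi$, and both $M_\chi$ and $M_\chi\oplus\sC\xi_\chi$ are invariant under $\pi_\chi(\cC)$. Furthermore,
\begin{equation} \label{eig}
\pi_\chi(a)\xi_\chi-\chi(a)\xi_\chi\in M_\chi \qquad(a\in\cC).
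\end{equation}
Let $(\chi_j)$ be a dense sequence of characters. Let $\pi$ be the direct sum of countably infinitely many copies of each $\pi_{\chi_j}$, acting on $G$. Define $G_-\subseteq G$ by selecting, for each $j$, the subspace $M_{\chi_j}$ in every second copy and $M_{\chi_j}\oplus\sC\xi_{\chi_j}$ in the other copies. Put $G_+:=G\ominus G_-$.

Since $G_-$ is invariant, the compressions $\pi_\pm$ of $\pi$ to $G_\pm$ are homomorphisms on $\cC$. By (\ref{eig}), for every tuple $a$ over $\cC$, the point $\chi_j(a)$ is a joint eigenvalue of $\pi_+(a)$ of infinite multiplicity. The same holds for $\overline{\chi_j(a)}$ and $\pi_-(a)^*$. By density,
\[
\chi(a)\in\sigma_{le}(\pi_+(a)) \quad\mbox{and}\quad \overline{\chi(a)}\in\sigma_{le}(\pi_-(a)^*)
\]
for all characters $\chi$.

The representation $\pi$ defines a unital representation of the separable $C^*$-algebra $C^*(\cA)$ on a separable space, and it annihilates $K(H)$. By Voiculescu's theorem \cite{Voi}, there is a unitary $U:H\to H\oplus G$ such that $UAU^*-A\oplus\pi(A+K(H))$ is compact for every $A\in\cA$. Set $H_-:=U^*G_-$ and $H_+:=U^*(H\oplus G_+)$. The lower left corners are then compact. With $a:=A+K(H)$ we have, up to $U$ and compact operators,
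\[
A_+=A\oplus\pi_+(a), \qquad A_-^*=\pi_-(a)^*.
\]
The first formula defines a homomorphism $\cC\to Q(H_+)$. The second defines a homomorphism from $\cC^*:=\{a^*:a\in\cC\}$ to $Q(H_-)$, and the characters of $\cC^*$ are the maps $a^*\mapsto\overline{\chi(a)}$. Both homomorphisms have vanishing index, since $\cA$ has vanishing index and the $\pi_\pm$ are homomorphisms into the bounded operators. So Theorem \ref{qt} applies to both. \qed

\subsection{Proof of Theorem \ref{main}} \label{ss52}

The implications $(c)\Rightarrow(b)\Rightarrow(a)\Rightarrow(d)$ are Lemma \ref{tri} and Propositions \ref{conv} and \ref{nec}.

Assume $(d)$, and let $(A^{(j)})_{j\ge1}$ be dense in $\cA$. By Proposition \ref{split}, there are increasing chains $\{0\}=M_0^\pm\subseteq M_1^\pm\subseteq\dots$ of finite-dimensional subspaces with dense union in $H_\pm$ such that
\begin{equation} \label{chain}
\delta(A_+^{(j)},M_n^+)<2^{-n}, \qquad \delta((A_-^{(j)})^*,M_n^-)<2^{-n} \qquad(j\le n).
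\end{equation}
Put $H_0:=\{0\}$ and $H_{\pm n}:=M_n^\pm\ominus M_{n-1}^\pm$ for $n\ge1$. The part of $A=A^{(j)}$ below the block diagonal consists of the compact corner from $H_-$ to $H_+$ and of
\[
\sum_{n\ge1}(I-P_{M_n^+})A_+P_{H_n} \quad\mbox{on } H_+, \qquad
\sum_{n\ge1}P_{H_{-n}}A_-(I-P_{M_n^-}) \quad\mbox{on } H_-.
\]
The terms have finite rank, and their norms are summable by (\ref{chain}). So each $A^{(j)}$ is essentially triangular. By Lemma \ref{tri}, so is every operator in $\cA$. \qed

\subsection{Some consequences of Theorem \ref{main}}

\paragraph{Commuting operators.} Let $\cA_0$ be a closed commutative subalgebra of $L(H)$ containing $I$, and let $\cA$ be the closure of $\cA_0+K(H)$. Call a character $\chi$ of $\cA_0$ {\em essential} if $|\chi(A)|\le\|A+K(H)\|$ for all $A\in\cA_0$. These are exactly the characters which come from characters of $\cA/K(H)$.

\begin{lemma} \label{riesz}
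$(a)$ If a character $\chi$ of $\cA_0$ is not essential, there is an idempotent $E\in\cA_0$ of finite rank with $\chi(E)=1$. \\[1mm]
$(b)$ The algebra $\cA$ has vanishing index.
\end{lemma}
\pf $(a)$ Let $|\chi(A)|>r_0:=\|A+K(H)\|$. Outside the closed disc of radius $r_0$, the spectrum of $A$ consists of isolated eigenvalues of finite algebraic multiplicity. Choose $r\in(r_0,|\chi(A)|)$ such that the circle $|z|=r$ misses $\sigma(A)$. This circle lies in the unbounded component of the resolvent set. Therefore
\[
E:=I-\frac1{2\pi i}\int_{|z|=r}(z-A)^{-1}\,dz
\]
belongs to $\cA_0$, and it has the required properties.

$(b)$ Let $g:Y\to GL_k(\cA/K(H))$ be continuous. Using a partition of unity, we may change $g$ slightly, within its homotopy class, so that it lifts to a continuous function $A:Y\to M_k(\cA_0)$. The characters $\chi$ of $\cA_0$ with $\chi(\det A(y))=0$ for some $y$ form a compact set which contains no essential character. By $(a)$, this set is covered by finitely many sets $\{\chi:\chi(E_i)=1\}$ with idempotents $E_i$ of finite rank. Put $E:=I-\prod(I-E_i)$. No character vanishes on the determinant of $(I-E)A(y)+EI_k$. So these matrices form an invertible lift of $g$, and the index of $g$ is zero. \qed

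Theorem \ref{main} and Proposition \ref{conv} now give the following.

\begin{theo} \label{comm}
Let $\cA_0$ be a separable commutative unital subalgebra of $L(H)$. Then all operators in $\cA_0$ are essentially triangular with respect to one decomposition $H=\bigoplus_{k\in\sZ}H_k$ into finite-dimensional subspaces. In particular, for every countable set of commuting operators there is one filtration for which the conclusions of Proposition \ref{conv} $(b)$ hold for each of them.
\end{theo}
For the last assertion, let $\cA_0$ be generated by the given operators and all their resolvents.

\paragraph{Spectral approximation.} For one operator, we can pass from a filtration to a basis and make the spectra themselves converge.

\begin{theo} \label{single}
For every $T\in L(H)$ there is an orthonormal basis of $H$ with the following properties, where $P_m$ is the projection onto the span of the first $m$ basis vectors and $T_m:=P_mTP_m$. \\[1mm]
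$(a)$ The sequence $(T_m-\lambda)$ is stable for every $\lambda\notin\sigma(T)$, and $\|(T_m-\lambda)^{-1}\|\to\|(T-\lambda)^{-1}\|$ for every $\lambda\in\sC$. \\[1mm]
$(b)$ $\|f(T_m)-P_mf(T)P_m\|\to0$ for every $f$ holomorphic near $\sigma(T)$. \\[1mm]
$(c)$ $\sigma^{(\varepsilon)}(T_m)\to\sigma^{(\varepsilon)}(T)$ for every $\varepsilon>0$. \\[1mm]
$(d)$ $\sigma(T_m)\to\sigma(T)$.
\end{theo}
\pf Let $\cA_0$ be the closed algebra generated by $T$ and its resolvents, and let $\cA$ be the closure of $\cA_0+K(H)$. By Lemma \ref{riesz}, Proposition \ref{split} applies to $\cA$. Let $(\chi_i)_{i\ge1}$ be a dense sequence of characters of $\cA/K(H)$.

We repeat the construction of Section \ref{ss52}, with $A^{(1)}=T$ and with one addition. At step $n$, first choose $M_n^-\supseteq M_{n-1}^-$ and $M_n'\supseteq M_{n-1}^+$ as there, with $M_n'$ in the role of $M_n^+$ in (\ref{chain}). Then choose successively unit vectors $v_{n,1},\dots,v_{n,n}\in H_+$ with
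\[
\|(A_+^{(j)}-\chi_i(A^{(j)}))v_{n,i}\|<4^{-n} \qquad(j\le n).
\]
We require $v_{n,i}$ to be orthogonal to $x$, $Tx$ and $T^*x$ for all $x$ in the span of $M_n^-$, $M_n'$ and $v_{n,1},\dots,v_{n,i-1}$. This is possible by the assertion on $\sigma_{le}$ in Proposition \ref{split}. Let $V_n$ be the span of the $v_{n,i}$ and $M_n^+:=M_n'\oplus V_n$.

The quantity $\delta$ is subadditive on orthogonal sums of subspaces. So, for each $j$, the numbers $\delta(A_+^{(j)},\cdot)$ are summable along the chain
\[
M_0^+\subseteq M_0^+\oplus V_1\subseteq M_1^+\subseteq M_1^+\oplus V_2\subseteq M_2^+\subseteq\dots.
\]
As in Section \ref{ss52}, $\cA$ is essentially triangular with respect to the successive differences $H_k$ of this chain and of the chain $(M_n^-)$.

Write $A_{[k]}$ for the compression of $A$ to $H_k$. By Schur's theorem, $H_k$ has an ordered orthonormal basis in which $T_{[k]}$ is upper triangular. Together these bases form a basis of $H$ ordered like $\sZ$. We claim that $\cA$ is still essentially triangular for the resulting decomposition into lines.

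The diagonal blocks of a compact operator tend to zero as $|k|\to\infty$. So an operator $A\in\cA$ has the claimed property if the distance from $A_{[k]}$ to the upper triangular matrices tends to zero. This holds for $T$. For a resolvent $R=(T-\lambda)^{-1}$, essential triangularity gives $\|(T_{[k]}-\lambda)R_{[k]}-I\|\to0$. Hence $\|R_{[k]}-(T_{[k]}-\lambda)^{-1}\|\to0$, so it holds for $R$ as well. Lemma \ref{tri} now yields the claim.

Enumerate the basis as follows. For $n=1,2,\dots$, list the basis of $V_n$ and then that of $M_n'\ominus M_{n-1}^+$, both in increasing order, and then that of $M_n^-\ominus M_{n-1}^-$ in decreasing order. Each initial segment of this list is an interval for the order of type $\sZ$. Thus $(P_m)$ is multiplicative for $\cA$. Proposition \ref{conv} gives $(a)$, $(b)$, $(c)$ and the upper inclusion in $(d)$.

It remains to show that $\dist(\lambda,\sigma(T_m))\to0$ for each $\lambda\in\sigma(T)$. For every large $m$ there is an $n$, tending to infinity with $m$, such that
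\[
V_n\subseteq\im P_m\subseteq M_n^-\oplus M_n^+\oplus V_{n+1}.
\]
By the orthogonality conditions, each $v_{n,i}$ is an exact eigenvector of $T_m$. Its eigenvalue $\langle Tv_{n,i},v_{n,i}\rangle$ lies within $4^{-n}$ of $\chi_i(T)$. This settles the points $\lambda=\chi(T)$ with $\chi$ essential.

The map $\chi\mapsto\chi(T)$ is a homeomorphism from the character space of $\cA_0$ onto $\sigma(T)$. If $\chi$ is not essential, take $E$ as in Lemma \ref{riesz} $(a)$. The open set $\{\chi':\chi'(E)=1\}$ is finite because $E\cA_0$ is finite-dimensional. So $\lambda=\chi(T)$ is isolated in $\sigma(T)$. Let $f$ equal 1 on a small disc about $\lambda$ and 0 near the rest of $\sigma(T)$. By $(b)$, $f(T_m)\ne0$ for large $m$, so $\sigma(T_m)$ meets that disc. \qed

\paragraph{Two open questions.} Can the spaces $H_k$ in Theorem \ref{comm} always be taken one-dimensional? The proof above needs Schur's theorem, which is not available for almost commuting matrices. Also, Theorem \ref{qt} gives only a sufficient condition for one-sided triangularity. Is a separable closed commutative algebra jointly quasitriangular as soon as each of its elements is quasitriangular?

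\section{Toeplitz and Cuntz algebras} \label{s6}

The Toeplitz algebra is essentially commutative and contains an operator of index $-1$. By Theorem \ref{main}, every filtration gives unstable sections for some invertible matrix over it.

For the Cuntz algebra $\cO_N$, $N\ge2$, there is no index obstruction. In any unital representation on $H$ we have $\cO_N\cap K(H)=\{0\}$ by simplicity. So the quotient map of $\cO_N+K(H)$ splits, and this algebra has vanishing index. By Theorem \ref{single}, each element of $\cO_N$ has a basis in which its finite sections approximate it correctly. But the basis has to depend on the element.

\begin{prop}
There are three projections in $\cO_N$ with the following property. For every unital representation of $\cO_N$ on $H$ and every filtration, the finite sections of the invertible operator $p-\lambda I$ are unstable for one of these projections $p$ and some $\lambda\in(0,1)$.
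\end{prop}
\pf Let $S_0,S_1$ be two of the generating isometries. Put $e:=S_0S_0^*$, $v:=S_1S_0^*$ and $w:=S_0^2S_1^*$. For $x\in\{v,w\}$, the projections $x^*x$ and $xx^*$ are orthogonal, so
\[
p_x:=(x+x^*+x^*x+xx^*)/2
\]
is a projection. One has $v=2(I-e)p_ve$ and $w=2ep_w(I-e)$. Hence the unital algebra generated by $e,p_v,p_w$ contains the non-unitary isometry $u:=wv+I-e$.

Suppose that the sections of $p-\lambda I$ are stable for all $p\in\{e,p_v,p_w\}$ and all $\lambda\in(0,1)$. Then the eigenvalues of $P_npP_n$ accumulate only at 0 and 1, whence
\[
\|P_np-pP_n\|^2=\|P_npP_n-(P_npP_n)^2\|\to0.
\]
So $P_n$ asymptotically commutes with $u$. The matrices $P_nuP_n$ are then asymptotically isometric, and hence asymptotically unitary. This forces $\|P_n(I-uu^*)P_n\|\to0$, which contradicts $uu^*\ne I$. \qed

\end{document}
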